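# Exact Kinetics of the Slow Relaxation and Avalanche Decay of a Nonwetting Liquid Confined in a Disordered Tree-Like Network of Pores

Claude

*Autonomous unpublished manuscript*

## Abstract

The thermally activated extrusion of a nonwetting liquid from a network of pores with random radii has been studied. The barrier of a pore depends on the number of its empty neighbors, and liquid can leave only through the infinite cluster of filled pores. The model has been solved exactly on the Bethe lattice for any temperature and pore size distribution, including the trapping of liquid in finite clusters.

Three results have been proved for temperatures $T$ small compared with the spread of the barriers. First, the degree of filling obeys a power law $\theta\sim t^{-\alpha}$, and $\alpha$ is found with its exact leading coefficient. Second, the lifetime of the metastable state satisfies $\ln(t_*/\tau_0)=E_*/T-\gamma+\Gamma\sqrt T+o(\sqrt T)$, where $\gamma$ is Euler's constant and $E_*$ and $\Gamma$ are explicit. Third, the decay begins as an avalanche whose activation energy adjusts itself to keep the branching number equal to unity. At this stage, $\theta$ varies as a power of the remaining time rather than of the elapsed time.

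## 1. INTRODUCTION

Relaxation in a disordered medium often extends over many decades of time. For independent elements with a broad distribution of barriers, this is well understood: by the time $t$, barriers up to about $T\ln(t/\tau_0)$ have been overcome [1]. The problem is harder when each event lowers the neighboring barriers. Slow relaxation then proceeds through cascades and can end in a sudden collapse, as in the creep of disordered solids [2–5].

A nonwetting liquid in a nanoporous medium is a system of this kind [6, 7]. Borman, Belogorlov, and Tronin [8] observed that water leaves the hydrophobized silica gel Libersorb 23 in three stages: a fast partial outflow, a slow relaxation $\theta\sim t^{-\alpha}$ with a small exponent, and a faster decay. They attributed this behavior to menisci in the throats, which make the barrier of a pore depend on the state of its neighbors, and obtained the estimate

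$$\alpha\approx\Big[1+1.7\,\frac{\Delta R}{\bar R}\,\frac{\varepsilon_{\max}}{T}\Big]^{-1}.\tag{1}$$

Here, $\Delta R/\bar R$ is the relative width of the pore size distribution and $\varepsilon_{\max}$ is the largest barrier. In the derivation, the barrier is averaged over the states of the neighbors, the size distribution is replaced by a flat one, and the degree of filling enters the barrier as a parameter. The lifetime is estimated only in order of magnitude. Borman, Tronin, and Byrkin [9] subsequently interpreted the process as self-organized criticality, also within an approximate description of the neighbors.

Our purpose is to find the relaxation law, the lifetime, and the decay law directly from the pore-scale rules.

Several ingredients are known. Irreversible cooperative processes with local rules are solvable on trees because an unchanged site shields its branches from one another [10]. The same property underlies dynamic message passing [11, 12], and Eqs. (8) below are equations of this type. Our static equation is that of bootstrap percolation [13] and of the zero-temperature random-field Ising model [14]. The metastability of bootstrap percolation on trees without activation was analyzed in [15]. Trapping of a displaced fluid is familiar from invasion percolation [16]. For thermally activated fiber bundles with global load sharing, Arrhenius estimates of the lifetime and an inverse time-to-failure law for the rate were obtained in [2, 3]. A branching process that tunes itself to criticality was introduced in [17].

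We combine random activation barriers, local interaction, and the nonlocal drainage condition in one exact solution, and derive its asymptotic behavior with controlled errors. To our knowledge, the drainage formula (9), the exponent (11), the lifetime (13), and the avalanche equations (15) are new.

## 2. MODEL AND RESULTS

### 2.1. *Porous Medium*

The pores are the vertices of an infinite connected network in which each pore has $z\ge3$ neighbors. We put $k=z-1$. The radii $R$ are independent and identically distributed in a compact interval of $(0,\infty)$. Angular brackets denote the average over $R$, and $v(R)$ is the pore volume divided by its mean.

Before averaging over the neighbors, the barrier of [8, 9] for a pore with $n$ empty neighbors is

$$\varepsilon_n(R)=\max\Big\{0,\;4\pi R^2\Big[\sigma\eta\,\frac{z-2n}{z}-\delta\sigma\,(1-\eta)\Big]\Big\}.\tag{2}$$

Here, $\sigma$ is the surface tension, $\delta\sigma>0$ is the energy released per unit area of dried wall, and $\eta(R)$ is the fraction of the pore surface occupied by throats, bounded away from zero. The derivations use only two properties of Eq. (2): for some $J>0$,

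$$\varepsilon_{n-1}\ge\varepsilon_n\ge0,\qquad \varepsilon_{n-1}\ge\varepsilon_n+J\quad\text{if }\varepsilon_n>0.\tag{3}$$

A granule is a finite set of pores, all filled at $t=0$. The pores outside it stay filled and represent the bulk liquid. A filled pore is *mobile* if a path of filled pores joins it to the outside. A mobile pore empties irreversibly at the rate $w_n=\tau_0^{-1}e^{-\varepsilon_n/T}$. The other filled pores are trapped, since evaporation is neglected. We take $\tau_0$ to be independent of $R$ and use it as the unit of time.

The degree of filling $\theta(t)$ is the mean volume of liquid in a fixed pore, in units of the mean pore volume, in the limit of an infinite granule.

### 2.2. *Static States*

Given numbers $q=1-u$, $a_n$, and $\tilde a_n$, we define

$$\Phi(x)=\sum_{n=0}^{k}\binom kn a_nx^{k-n},\qquad \Psi(x)=\sum_{n=0}^{k}\binom zn\tilde a_nx^{z-n},\tag{4}$$

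and denote by $y$ the smallest nonnegative root of $\Phi(y)=y$.

Let $F_n(E)=\langle\mathbf 1\{\varepsilon_n\le E\}\rangle$ and $\tilde F_n(E)=\langle v\,\mathbf 1\{\varepsilon_n\le E\}\rangle$, with derivatives $f_n$ and $\tilde f_n$. Put

$$G(E,q)=\sum_{n=0}^k\binom kn q^nu^{k-n}F_n(E),\tag{5}$$

and let $q_0(E)$ be the smallest root of $G(E,q)=q$ in $[0,1]$. The *static curve*

$$q=q_0(E),\qquad a_n=q^n[1-F_n(E)],\qquad\tilde a_n=q^n[1-\tilde F_n(E)]\tag{6}$$

corresponds to the repeated removal of all pores whose current barrier is at most $E$. On this curve, we define the branching number $\mu=\partial_qG\le1$ and

$$K=\sum_{n=1}^k\binom zn\,nq^{n-1}(\tilde F_n-\tilde F_{n-1})(u^{z-n}-y^{z-n}).\tag{7}$$

An energy $E>0$ is called *regular* if all $F_n$ and $\tilde F_n$ have Lipschitz derivatives near $E$, $f_0(E)>0$, and $q_0(E)<1$.

### 2.3. *Main Results*

**I. Exact kinetics.** On any network, the set of mobile pores evolves exactly as it would if trapped pores could also empty. On the Bethe lattice, let $A_n(R,t)$, $0\le n\le k$, and $q(t)$ solve

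$$\dot A_n=-w_nA_n+n\dot qA_{n-1},\qquad \dot q=\sum_{n=0}^k\binom kn u^{k-n}\langle w_nA_n\rangle,\tag{8}$$

with $A_n(R,0)=\delta_{n0}$ and $q(0)=0$. Put $a_n=\langle A_n\rangle$ and $\tilde a_n=\langle vA_n\rangle$. Then, at any temperature,

$$-\dot\theta=\sum_{n=0}^k\binom zn\langle vw_nA_n\rangle\,(u^{z-n}-y^{z-n}),\qquad\theta(0)=1.\tag{9}$$

Extrusion stops at the time $t_p$ when $\Phi'(u)$ falls to unity, and $\theta(t_p)$ is the trapped fraction.

The remaining statements concern the Bethe lattice in the limit $T\to0$ at a fixed distribution of barriers.

**II. Slow relaxation.** Let $E$ be regular, with $\mu<1$ and $y<u$ on the static curve, and let $t=e^{E/T}$. Uniformly for $T|r|$ below a small constant,

$$\ln\frac{\theta(te^r)}{\theta(t)}=-\alpha r+O\Big(T^2r^2+T^2\ln\frac1T\Big),\tag{10}$$

$$\alpha=\frac{T\,D(E)}{\theta(t)},\qquad D=\sum_{n=0}^k\binom zn q^n\tilde f_n\,(u^{z-n}-y^{z-n})+\frac{K\,\partial_EG}{1-\mu}.\tag{11}$$

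**III. Lifetime.** Let $E_*$ be a regular energy with $\mu=1$, and put $q_*=q_0(E_*)$. At this point, evaluate $K$ and

$$\beta=\partial_EG,\qquad b=\tfrac12\partial_q^2G,\qquad c=\sum_{n=1}^k\binom kn nq^{n-1}u^{k-n}f_n.\tag{12}$$

Assume that $b>0$, and define $t_*$ by $q(t_*)=q_*$. Then $K>0$ and

$$\ln t_*=\frac{E_*}{T}-\gamma+\Gamma\sqrt T+o(\sqrt T),\qquad \Gamma=\frac{\sqrt\pi}{2}\,\zeta\!\Big(\frac32\Big)\frac{c}{\sqrt{\beta b}}.\tag{13}$$

For any fixed ratio $t/t_*<1$,

$$\theta(t)-\theta(t_*)=K\sqrt{\frac{\beta T}{b}\ln\frac{t_*}{t}}+o(\sqrt T).\tag{14}$$

Expansion (13) also holds for the time $t_1$ at which $q=q_1$, for any fixed $q_1>q_*$ such that $G(E_*,q)>q$ on $(q_*,q_1]$. If this inequality holds on $(q_*,1)$ and $F_{k-1}(E_*)=1$, it holds for $t_p$ as well.

**IV. Avalanche.** Assume in addition that $c>0$. Starting from the static state at $E_a(q_*)=E_*$, define $E_a(q)$ and $a_n(q)$ by

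$$\begin{gathered}\frac{da_n}{dq}=nq^{n-1}[1-F_n(E_a)],\qquad \mathcal B(q,E_a)=1,\\ \mathcal B(q,E)=\sum_{n=1}^k\binom kn nu^{k-n}\big\{a_{n-1}(q)-q^{n-1}[1-F_n(E)]\big\}.\end{gathered}\tag{15}$$

The function $\mathcal B$ is the branching number for barriers up to $E$. For $q_1$ sufficiently close to $q_*$ and independent of $T$, we have $T\ln\dot q+E_a(q)\to0$ uniformly on $[t_*,t_1]$. If $t_1-t=t_*e^{-X/T}$ with a small fixed $X>0$, then

$$\lim_{T\to0}\,[\theta(t_*)-\theta(t)]=\frac{Kc}{2b}\,X+O(X^2).\tag{16}$$

## 3. KINETICS OF THE THREE STAGES

Below, $C$ denotes positive constants independent of $T$.

### 3.1. *Exact Kinetics with Trapping*

We call the process in which every filled pore empties at the rate $w_n$ the *free* process. Give each pore a Poisson clock of unit rate, with an independent mark uniform on $[0,1]$ at each ring. In the free process, a pore empties at a ring if the mark is below $w_n$. In the actual process, it must also be mobile.

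In a finite granule, the two processes have the same mobile pores at all times. Indeed, suppose that this is true before a ring. Every filled neighbor of a mobile pore is mobile or lies outside the granule, so a mobile pore has the same $n$ in both processes. A ring at such a pore therefore changes the two mobile sets in the same way. A ring at any other pore changes neither set.

Since the rates and $z$ are bounded, the free state of a pore up to time $t$ depends on almost surely finitely many clocks [18]. The free process thus converges locally as the granule grows. Since $w_n$ is nondecreasing in $n$, keeping the outside filled can only enlarge the filled set. Hence, a pore whose limiting cluster is infinite is mobile in every granule containing it. A pore whose limiting cluster is finite is trapped in all large granules. By bounded convergence,

$$-\dot\theta=\mathbb E\big[\,v\,w_n\,\mathbf 1\{\text{the pore is in an infinite filled cluster}\}\big],\tag{17}$$

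where the expectation refers to the free process.

On the Bethe lattice, the branches attached to a pore evolve independently as long as this pore is filled. Let $q(t)$ be the probability that the first pore of a branch has emptied by the time $t$ when its parent is kept filled. Define

$$A_n(R,t)=\int_{[0,t]^n}e^{-\Lambda}\prod_{i=1}^n dq(\tau_i),\qquad\Lambda=\int_0^tw_{N(\tau)}\,d\tau,\tag{18}$$

where $N(\tau)$ counts the times $\tau_i\le\tau$. Thus, $e^{-\Lambda}$ is the survival probability of a pore with $n$ neighbors that emptied at the times $\tau_i$.

Differentiating Eq. (18) gives the first of Eqs. (8). Summing over the states of the $k$ subbranches gives $u=\Phi(u)$. When this identity is differentiated, the terms containing $\dot q$ on the right cancel, because $n\binom kn=(k-n+1)\binom k{n-1}$. This leaves the second of Eqs. (8). The system is locally Lipschitz on bounded functions of $R$, so its solution is unique.

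Let $y_j$ be the probability that the first pore of a branch is filled and its cluster does not reach depth $j$. Neighbors that are still filled do not affect $\Lambda$. Therefore, $y_{j+1}=\Phi(y_j)$ with $y_0=0$, and $y_j$ increases to $y$. It follows that $u-y$ is the probability that a branch provides an infinite filled path. In particular, $q+y$ is nondecreasing in time. Since $a_0>0$, $\Phi$ is strictly convex. Hence, $y<u$ exactly when $\Phi'(u)>1$, and then $\Phi'(y)<1$.

The weight of $z-n$ filled neighbors, at least one of which provides an infinite path, is $u^{z-n}-y^{z-n}$. Substitution into Eq. (17) gives Eq. (9) and proves statement I.

Eliminating $w_nA_n$ by Eq. (8), we obtain two algebraically equivalent forms of Eq. (9):

$$\begin{aligned}d\theta&=\sum_{n=0}^k\binom zn(d\tilde a_n-n\tilde a_{n-1}dq)(u^{z-n}-y^{z-n})\\&=d[\Psi(u)-\Psi(y)]+\Psi'(y)\,d(q+y).\end{aligned}\tag{19}$$

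The second form gives a *stability property*. Suppose that $(q,a_n,\tilde a_n)$ stays within $h$ of a point moving monotonically along a fixed $C^1$ curve on which $y<u$ is a simple root. Then the increment of $\theta$ equals the integral of (19) along this curve, up to $O(h)$. Indeed, $y$ is locally Lipschitz in the coefficients. Since $q+y$ is monotone and bounded, $\Psi'(y)$ can be replaced by its value on the curve at a cost $O(h)$. Integration by parts then allows the same replacement for $q+y$.

### 3.2. *Deviation from the Static Curve*

Put $s=\ln t$ and $\bar E=T(s+\gamma)$, and let $\bar E$ lie in or near a compact interval $I$ of regular energies. If $\xi$ is a standard exponential variable, then

$$L_n(t):=\langle1-e^{-w_nt}\rangle=\mathbb E\,F_n(Ts-T\ln\xi)=F_n(\bar E)+O(T^2),\tag{20}$$

because $\ln\xi$ has mean $-\gamma$ and finite variance. Consequently, $L_n(t)-L_n(te^{-\ell})\le CT\ell+CT^2$ for all $\ell\ge0$. For small $T\ell$ this follows from Eq. (20), and otherwise it is trivial.

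Write $a_n=q^n(1-L_n)+m_n$. Then $m_0=0$, and $m_n$ is the integral of $\langle e^{-\Lambda}-e^{-w_nt}\rangle$ with the measure in Eq. (18). If $t'$ is the latest of the times $\tau_i$, then $w_n(t-t')\le\Lambda\le w_nt$. Regarding $q$ as a function of $s$, we find

$$0\le m_n\le CT\int_{-\infty}^s\kappa(s-s')\,dq(s')+CT^2,\qquad\kappa(r)=-\ln(1-e^{-r}).\tag{21}$$

The identity $u=\Phi(u)$ becomes

$$G(\bar E,q)-q=M+O(T^2),\qquad M=\sum_{n=1}^k\binom kn u^{k-n}m_n\ge0.\tag{22}$$

The term $M$ describes the delay with which pores respond to the emptying of their neighbors.

Set $\kappa(r)=0$ for $r<0$. The kernel has a logarithmic singularity and an exponential tail. Thus, for $0<\delta\le1$ and $s''\le s$,

$$\frac1\delta\int_{s-\delta}^s\kappa(s'-s'')\,ds'\le C\,e^{-(s-s'')}\ln\frac e\delta.\tag{23}$$

Define

$$W(s)=\int_{-\infty}^se^{-(s-s'')}dq(s'')=\int_0^\infty e^{-r}[q(s)-q(s-r)]\,dr\le1.$$

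We claim that, whenever the arguments of $q_0$ lie in $I$,

$$q_0\Big(\bar E-CT\Big[T+\delta+W\ln\frac e\delta\Big]\Big)\le q(s)\le q_0(\bar E+CT^2).\tag{24}$$

Note that $\partial_EG\ge u^kf_0$ is bounded away from zero for $E\in I$ and $q\le q_0(\max I)$.

For the upper bound, recall that $M\ge0$ and that $L_n$ increases with time. Every value $x$ taken by $q$ up to the time $t$ therefore satisfies $x\le G(\bar E,x)+O(T^2)$. For large $C$, this inequality fails at $x=q_0(\bar E+CT^2)$. Since $q$ is continuous and starts from zero, it stays below this value.

For the lower bound, Eqs. (21) and (23) give a point $s'\in[s-\delta,s]$ at which $M\le CTW(s)\ln(e/\delta)+CT^2$. By Eq. (22), $G(E,q(s'))\le q(s')$ at the energy $E$ on the left of Eq. (24). Hence, $q_0(E)\le q(s')\le q(s)$.

Finally, suppose that the left side of Eq. (22) is $O(h)$, where $h\ge T^2$, and that $u$ is bounded away from zero. Then each $m_n$ is $O(h)$, so $a_n=q^n[1-F_n(\bar E)]+O(h)$. The same holds for $\tilde a_n$ and $\tilde F_n$, because $v$ is bounded and $e^{-\Lambda}\ge e^{-w_nt}$.

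### 3.3. *Power-Law Relaxation*

Under the conditions of statement II, the implicit function theorem shows that the static curve has a Lipschitz derivative near $E$, with $q_0'=\partial_EG/(1-\mu)$.

Equation (24) with $\delta=1$ and $W\le1$ gives $q=q_0(\bar E)+O(T)$ for $\bar E$ near $E$. In a smaller neighborhood, it follows that $q(s)-q(s-r)\le CT(1+r)$ for all $r\ge0$, and so $W\le CT$. Applying Eq. (24) again with $\delta=T$, we obtain

$$q=q_0(\bar E)+O(h),\qquad h=T^2\ln(1/T).$$

Hence, $a_n$ and $\tilde a_n$ also lie within $O(h)$ of the static curve.

On that curve, the first form of Eq. (19) reads $d\theta=-D\,dE$. By the stability property,

$$\theta(te^r)-\theta(t)=-\int_{E+\gamma T}^{E+\gamma T+rT}D(E')\,dE'+O(h).$$

The function $D$ is Lipschitz, and $\theta\ge\Psi(u)-\Psi(y)$ is bounded away from zero. Taking logarithms proves statement II.

### 3.4. *Lifetime of the Metastable State*

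We first check that the infinite cluster is present at $E_*$. On the static curve,

$$\Phi'(u)-\mu=k\sum_{n=0}^{k-1}\binom{k-1}nq^nu^{k-1-n}(1-F_{n+1}).$$

This is positive unless $F_1=1$. In that case, $G=1-(1-F_0)u^k$ is concave, contrary to $b>0$. Thus, $\Phi'(u)>1$ and $y<u$ at $E_*$. Moreover, $\mu=1$ requires $F_n>F_{n-1}$ for some $n\le k$, so $K>0$.

*Approach to the instability.* We use the time variable $\rho=s-E_*/T+\gamma$, for which $\bar E=E_*+T\rho$. Expansion of $G$ gives $q_*-q_0(E_*-x)\sim\sqrt{\beta x/b}$ as $x\downarrow0$. Put $\rho_0=-CT$, with the constant of Eq. (24), and

$$Y(r)=T^{-1/2}\,[q_*-q(\rho=-r)],\qquad r\ge|\rho_0|.$$

Equation (24) with $\delta=1$ gives $0\le Y\le C\sqrt{1+r}$; this bound is trivial when $Tr$ is not small. Hence, $W=O(\sqrt T)$ for bounded $r$. With $\delta=T$, the energy shift in Eq. (24) is then $O(T^{3/2}\ln(1/T))$. Therefore,

$$Y(r)\to\sqrt{\beta r/b}\quad(r>0),\qquad Y(r)\le C(\sqrt r+T^{1/5})\quad(r\ge|\rho_0|).\tag{25}$$

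*Accumulated delay.* Let $\rho_0\le\rho\le(\Gamma+1)\sqrt T$. Split $m_n$ into an old part and a new part, according to whether the latest time $t'$ precedes $\rho_0$. For the old part, denote the position of $t'$ by $-r$ and fix a small $r_0>0$.

In the range $r_0\le r\le1/r_0$, condition (3) gives

$$w_n(t-t')\le\Lambda\le w_n(t-t'+e^{-J/T}t),$$

unless $\varepsilon_n=0$. In the latter case, $e^{-w_n(t-t')}$ is exponentially small. By Eq. (20), the integrand of $m_n$ is $Tf_n(E_*)\kappa(r)+o(T)$ uniformly in this range. The measure is $[nq_*^{n-1}+o(1)]\sqrt T\,dY(r)$.

The other ranges give nonnegative contributions, which we bound for $\rho\ge0$. By Eq. (25), the integral of $\kappa(\rho+r)\,dY(r)$ over $r>1/r_0$ tends to zero with $r_0$, uniformly in $T$. For $r<r_0$, integration by parts and the inequality $|\kappa'(r)|\le1/r$ give

$$\int_{|\rho_0|}^{r_0}\kappa(\rho+r)\,dY(r)\le C\sqrt{r_0}\,\ln\frac1{r_0}+CT^{1/5}\ln\frac1T.$$

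Since $\kappa(r)=\sum_{j\ge1}e^{-jr}/j$, we have $\int_0^\infty\kappa\,d\sqrt r=\frac{\sqrt\pi}2\zeta(3/2)$. Letting $T\to0$ and then $r_0\to0$, we obtain

$$\sum_{n=1}^k\binom kn(1-q_*)^{k-n}m_n^{\rm old}=T^{3/2}[\beta\Gamma+o(1)]\tag{26}$$

uniformly for $0\le\rho\le(\Gamma+1)\sqrt T$. For $\rho_0\le\rho<0$, the right side is still a lower bound.

*Lower bound on the lifetime.* The position $\rho_*$ of $t_*$ is at least $\rho_0$. If $\rho_*\le(\Gamma+1)\sqrt T$, Eqs. (22) and (26) at $q=q_*$ give $\beta T\rho_*\ge T^{3/2}[\beta\Gamma-o(1)]$. In either case, $\rho_*\ge[\Gamma-o(1)]\sqrt T$.

*Upper bound on the lifetime.* Fix $0<\chi<1/2$ and consider the interval $U=[(\Gamma+\chi)\sqrt T,(\Gamma+2\chi)\sqrt T]$. Suppose that $q\le q_1$ throughout $U$. The assumptions on $b$ and $q_1$ give, for some $b'>0$,

$$G(\bar E,q)-q\ge\beta T\rho+b'(q-q_*)^2-o(T^{3/2}).$$

Subtracting the old part (26) and bounding the new part as in Eq. (21), we find on $U$

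$$\tfrac12\beta\chi T^{3/2}+b'(q-q_*)^2\le CT\int_{\rho_0}^{\rho}\kappa(\rho-\rho')\,dq(\rho').\tag{27}$$

Put $d_j=2^jT^{7/10}$. Since $q$ increases, $U$ splits into $O(\ln(1/T))$ intervals. On the interval $j=0$, $q-q_*\le d_0$, and on the interval $j\ge1$, $d_{j-1}<q-q_*\le d_j$. By Eq. (25), the increase of $q$ from $\rho_0$ to the end of interval $j$ is at most $Cd_j$.

Let this interval have length $\delta_j>0$. By Eq. (23), the average of the right side of Eq. (27) over it is at most $CTd_j\ln(e/\delta_j)$. The left side divided by $Td_j$ is at least $T^{-1/5}/C$ for $j=0$. For $j\ge1$, it is at least $(T^{1/2}/d_j+d_j/T)/C\ge T^{-1/4}/C$. Hence,

$$\delta_j\le\exp(1-T^{-1/5}/C).$$

Such intervals cannot cover $U$, whose length is $\chi\sqrt T$. Therefore, $q$ exceeds $q_1$ by the end of $U$. Since $\chi$ is arbitrary, Eq. (13) holds for both $t_*$ and $t_1$.

*Degree of filling.* Between $t$ and $t_*$, with $t/t_*$ fixed, we have $q-q_*=O(\sqrt T)$ and $\bar E-E_*=O(T)$. The left side of Eq. (22) is thus $O(T)$, and $a_n=q^n[1-F_n(E_*)]+O(T)$. The same holds for $\tilde a_n$ and $\tilde F_n$. The stability property gives $\theta(t)-\theta(t_*)=K(q_*-q)+O(T)$, and Eq. (14) follows from Eq. (25). In addition, $y<u$ at $t_*$, so $t_p>t_*$.

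Finally, under the last assumptions of statement III, $q_1$ can be taken arbitrarily close to unity, and

$$\Phi'(u)\le ka_{k-1}+Cu=km_{k-1}+Cu+O(T^2).$$

By Eqs. (21) and (23), $m_{k-1}=O(T\ln(1/T))$ at some point in the interval of $\ln t$ of length $T$ that follows $t_1$. At that point, $\Phi'(u)<1$. This proves Eq. (13) for $t_p$ and completes the proof of statement III.

### 3.5. *Avalanche Decay*

At the initial point of Eqs. (15), $\mathcal B=\mu=1$, $\partial_E\mathcal B=c$, and $\partial_q\mathcal B=2b$. These equations therefore have a unique local solution, with

$$E_a'(q_*)=-2b/c.$$

Choose $q_1$ so close to $q_*$ that statement III applies and, on $[q_*,q_1]$, $E_a$ is regular, $E_a'<0$, $E_a>E_*-J$, $\partial_E\mathcal B>c/2$, and $y<u$. Set $E_a(x)=E_*$ for $x<q_*$. Then $a_n(q)=\int_0^q[1-F_n(E_a(x))]\,d(x^n)$, where $d(x^0)$ means a unit mass at zero.

Introduce

$$\omega(x)=\omega_0e^{B\max(x-q_*,0)},\qquad\lambda_\pm(x)=e^{-[E_a(x)\mp\omega(x)]/T}.$$

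The constant $B$ is large and is specified below. Given $B$, we take $\omega_0$ so small that $E_a\pm2\omega$ are nonincreasing and remain in the smooth range, and $4\omega(q_1)<E_a(q_1)+J-E_*$. With $t_0=t_*/2$, we shall show that, for small $T$,

$$\lambda_-(q)<\dot q<\lambda_+(q)\,\frac{t_0}{t-t_0},\qquad t_0<t\le t_1.\tag{28}$$

By statement III, $t_1\le2t_*$. The upper inequality holds just after $t_0$. The lower inequality holds while $q\le q_*$, because $f_0(E_*)>0$ implies $\dot q\ge u^k\langle w_0e^{-w_0t}\rangle\ge T/(Ct)$. Suppose that Eq. (28) first fails at the time $t$.

We first estimate $A_n$ at times $\tau\in[t_0,t]$. In Eq. (18), label the latest time by its value $x$ of $q$ and write it as $t(x)$. The measure of $x$ is $d(x^n)$, and

$$0\le\Lambda-w_n[\tau-t(x)]\le w_{n-1}\tau,$$

with $w_{-1}=0$. For $x\le q(t_*/4)$, the elapsed time $\tau-t(x)$ lies between $t_*/4$ and $2t_*$. For $q_*\le x\le q(\tau)-T$, Eq. (28) places it between $T/\lambda_+(x+T)$ and $1/\lambda_-(x)$. The remaining values of $x$ have measure $o(1)$.

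Let $\hat\omega(x)=\sqrt T$ for $x<q_*$ and $\hat\omega(x)=2\omega(x)$ otherwise. In both ranges, $e^{-\Lambda}\to0$ uniformly if $\varepsilon_n\le E_a(x)-\hat\omega(x)$. Likewise, $e^{-\Lambda}\to1$ if $\varepsilon_n>E_a(x)+\hat\omega(x)$, since condition (3) then gives $w_{n-1}\tau\to0$. Thus, uniformly in $R$ and $\tau$,

$$\begin{gathered}A_n^-(q(\tau))-o(1)\le A_n(R,\tau)\le A_n^+(q(\tau))+o(1),\\ A_n^\pm(q)=\int_0^q\mathbf 1\{\varepsilon_n>E_a(x)\mp\hat\omega(x)\}\,d(x^n).\end{gathered}\tag{29}$$

Since $\int_{q_*}^q\omega\,dx\le\omega(q)/B$, we have $\langle A_n^\pm(q)\rangle=a_n(q)+O(\omega(q)/B)+o(1)$, with a constant independent of $B$ and $\omega_0$.

Now let $q=q(t)\ge q_*-o(1)$ and $E^\pm=E_a(q)\mp\omega(q)/2$. If $\varepsilon_n>E^\pm$, condition (3) gives $A_{n-1}^\pm(q)=q^{n-1}$. Consequently,

$$\begin{aligned}S^\pm&:=\sum_{n=1}^k\binom kn nu^{k-n}\big\langle A_{n-1}^\pm(q)\,\mathbf 1\{\varepsilon_n\le E^\pm\}\big\rangle\\&=\mathcal B(q,E^\pm)+O(\omega(q)/B)+o(1).\end{aligned}\tag{30}$$

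We fix $B$ so large that $S^+\le1-c\omega_0/8$ and $S^-\ge1+c\omega_0/8$ for small $T$.

*Failure of the upper inequality.* Put $H=T(t-t_0)$. On $[t-H,t]$, the rate is at most $\dot q(t)/(1-T)$. Integrating the first of Eqs. (8) over this interval and using $we^{-wH}\le1/H$, we find

$$w_nA_n(t)\le1/H+\dot q(t)\,[nA_{n-1}^+(q)+o(1)].$$

Here, $1/H=\dot q/(Tt_0\lambda_+)=o(\dot q)$. For pores with $\varepsilon_n>E^+$, we use instead $w_nA_n\le w_n=o(\dot q)$, which holds because $\dot q\ge\lambda_+/3$. The second of Eqs. (8) then gives $1\le S^++o(1)$, a contradiction.

*Failure of the lower inequality.* Now $\dot q(t)=\lambda_-(q)$. The values from $q-T^2$ to $q$ are passed after $t_0$, by Eq. (25), at a rate of at least $(1-CT)\dot q(t)$. For pores with $\varepsilon_n\le E^-$, we have $w_nT^2/\dot q(t)\to\infty$. Integration of the first of Eqs. (8) over this range gives

$$w_nA_n(t)\ge\dot q(t)\,[nA_{n-1}^-(q)-o(1)].$$

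Hence, $1\ge S^--o(1)$, again a contradiction.

This proves Eq. (28). Since $t_0/(t-t_0)\le1$ for $t\ge t_*$ and $\omega_0$ is arbitrarily small, $T\ln\dot q+E_a(q)\to0$ uniformly on $[t_*,t_1]$.

By Eq. (29), the coefficients $a_n$ and $\tilde a_n$ converge uniformly to $a_n(q)$ and its volume-weighted analog. By the stability property, $\theta(t)-\theta(t_*)$ converges to a function of $q$ whose derivative is Lipschitz and equals $-K$ at $q_*$. Finally, $t_1-t=\int_q^{q_1}dx/\dot q$, so $T\ln(t_1-t)\to E_a(q)$ for $q<q_1$. In the limit,

$$X=E_*-E_a(q)=\frac{2b}c(q-q_*)+O\big((q-q_*)^2\big),$$

which yields Eq. (16) and proves statement IV.

### 3.6. *Discussion*

For the meniscus barriers (2), $F_n=1$ when $n\ge z/2$. Thus, $y=0$ on the static curve. If $z\ge4$, then also $1-G\le Cu^2$ for all $E\ge0$, so $q_0$ cannot approach unity continuously. A static state with $q_0<1$ must therefore eventually be lost in a jump, whatever the size distribution. At a regular energy, a jump requires $\mu=1$ and $b\ge0$, and statement III covers the nondegenerate case.

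For $z=4$ and $\varepsilon_n=0$ at $n\ge2$, the formulas become elementary. With $\nu=q/u$,

$$G-q=u^3\,[\nu^2-(1-3F_1)\nu+F_0].$$

The instability occurs at $\nu_*=\sqrt{F_0(E_*)}$, where $b=1+\nu_*>0$, and

$$\begin{gathered}3F_1(E_*)+2\sqrt{F_0(E_*)}=1,\qquad \Gamma=\frac{3\sqrt\pi\,\zeta(3/2)\,f_1}{2(1+\nu_*)\sqrt{f_0+3\nu_*f_1}},\\ 3F_1(E_a(q))=2+F_0(E_*)-(1-q)^{-2}.\end{gathered}\tag{31}$$

The conditions for $t_p$ in statement III also hold, so the infinite cluster is destroyed at essentially the time $t_*$.

As an example satisfying condition (3), let $\varepsilon_0$ be uniform on $[E_1,E_1+\Delta]$, with $E_1>\Delta$, and let $\varepsilon_1=\varepsilon_0-4\Delta/25$. All the hypotheses of statements III and IV then hold, with

$$q_*=1/6,\qquad E_*=E_1+\Delta/25,\qquad\Gamma\approx4.58/\sqrt\Delta.$$

We can now compare the solution with the picture proposed in [8]. At the slow stage, both Eq. (1) and Eq. (11) make $\alpha$ proportional to $T$ at low temperatures. The exact coefficient is set by the density of barriers at the energy $T\ln t$ and by the cascade factor $1/(1-\mu)$. It is not set by the largest barrier. The same applies to the lifetime: $E_*$ lies strictly below the largest barrier of the filled medium, and in the example it is near the smallest one.

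The transition to decay was described in [8] as a crossover to a larger exponent. Equation (14) gives its form. The local exponent of this law,

$$\frac{K}{2\theta(t_*)}\sqrt{\frac{\beta T}{b\ln(t_*/t)}},$$

has no second constant value. Its inverse square is linear in $\ln t$ and extrapolates to zero at $t_*$, which offers a way to estimate the lifetime before the decay.

After $t_*$, a finite fraction of the liquid leaves in a time $o(t_*)$. To first order in $X$, Eq. (16) reads $\theta\propto(t_1-t)^{\alpha'}$ with $\alpha'=KcT/[2b\,\theta(t_*)]$. The condition $\mathcal B=1$ holds over a finite range of filling without any tuning. This establishes a precise form of the self-organized criticality suggested in [9]. In the present model, it belongs to the decay stage, whereas the slow stage is subcritical.

The results also suggest a qualitative explanation for the maximum of $\alpha$ observed near the dispersion transition. If heating lowers the barriers, $E_*$ approaches $T\ln t$ at a fixed observation time, and $D$ grows as $(E_*-T\ln t)^{-1/2}$. After the infinite cluster has been lost, only evaporation remains.

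We have not fitted the Libersorb 23 data or verified that this material satisfies our hypotheses. Statement IV describes an initial finite part of the avalanche; its remainder is determined by Eqs. (8) and (9), but we have not found its low-temperature form. The reduction (17) holds on any network, including three-dimensional ones, whereas the explicit formulas are proved for the Bethe lattice. Short loops can change the static states themselves, as is known for bootstrap percolation on the cubic lattice [19], so networks with loops require a separate analysis.
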